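# The Serre functor of the flag variety from one cup product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beilinson, Bezrukavnikov and Mirković proved Kapranov's conjecture that the Serre functor on Schubert-constructible complexes on $G/B$ is the square of the long Radon transform. We give a short proof that uses only the six operations and the Bruhat decomposition. The duality map is cup product with a generator of $H^{2d}_c(G/T)$, where $d=\dim G/B$. It is an isomorphism because this class is nonzero on each fibre of the natural affine fibrations $G/T\to G/B$.

## 1. Statement and background

Let $G$ be a connected semisimple group over an algebraically closed field $k$. Fix a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $W$ be the Weyl group and $w_0$ its longest element. Put $X=G/B$, $d=\dim X$, $x_w=wB$ and $X_w=Bx_w\cong\mathbb A^{\ell(w)}$.

For a variety $Y$, let $D(Y)$ be the bounded derived category in any of the three settings of [BBM]:

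* constructible $\mathbb Q_\ell$-complexes, with $\ell\ne\operatorname{char}k$;
* constructible complexes in the classical topology, with coefficients in a field, if $k=\mathbb C$;
* complexes of D-modules with holonomic cohomology, if $\operatorname{char}k=0$.

Write $E$ for the coefficient field and for the constant sheaf. In the second setting we allow $E$ to have any characteristic. All functors are derived, and Tate twists are trivialized.

Let $\mathcal D\subset D(X)$ be the full subcategory of complexes whose restrictions to the cells $X_w$ have constant cohomology sheaves. The open $G$-orbit in $X\times X$ is $U=G/T$, with projections
$$p(gT)=gB,\qquad q(gT)=gw_0B.$$
The long Radon transforms are
$$R_!=q_!\,p^*[d],\qquad R_*=q_*\,p^*[d].$$

A *Serre functor* is an autoequivalence $S$ with a natural isomorphism $\operatorname{Hom}(F',SF)\cong\operatorname{Hom}(F,F')^*$. Its canonical triangulated structure is the one that makes this duality compatible with shifts, with the usual sign rule ([BK, §3], [VdB]).

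**Theorem** ([BBM, Proposition 2.5]). *The functor $R_*$ is an autoequivalence of $\mathcal D$. For $F,F'\in\mathcal D$ there is an isomorphism*
$$\operatorname{RHom}(F',R_*^2F)\;\cong\;\operatorname{RHom}(F,F')^*$$
*of bifunctors triangulated in each variable. Thus $\mathcal D$ has a Serre functor, and it is isomorphic to $R_*^2$ as a triangulated functor.*

### Earlier proofs

The proof in [BBM] develops tilting sheaves and identifies $\mathcal D$ with the derived category of its perverse heart. It computes the socles of standard objects, shows that $R_*^2$ takes projectives to injectives, and proves Soergel's Struktursatz. It then compares $S$ with $R_*^2$ on projectives, using Soergel's theorem [So] that the big projective has a commutative endomorphism ring. Finally it extends the comparison to $\mathcal D$ through the filtered derived category.

Mazorchuk and Stroppel [MS] gave an algebraic treatment of category $\mathcal O$, including singular and parabolic blocks. It rests on a double centralizer property and on the symmetry of the endomorphism algebra of a projective-injective module.

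Gaitsgory and Yom Din [GY] reproved the theorem for twisted D-modules. Using duality for DG categories, they show that the Serre functor is inverse to Drinfeld's pseudo-identity functor on a quotient stack of $X$. That functor is computed by Chen, Gaitsgory and Yom Din [CGY] through a local acyclicity theorem.

There is a parallel statement for Hecke categories, called relative Serre duality. It was proved by Gorsky, Hogancamp, Mellit and Nakagane [GHMN] for certain parabolics in type A, by Ho and Li [HL] for Weyl groups, and by Sandvik [Sa] for finite Coxeter groups. The argument of [HL] is the shortest related one I know. Like ours, it uses the action of $w_0$ on standard and costandard objects. It also uses convolution, braid relations and rigidity, and it takes place in the graded $B$-equivariant category, so a further passage to $\mathcal D$ would be needed.

### What is new

The contribution is the proof in §4. It writes the duality map explicitly, as a cup product on $U$, and checks it on one-dimensional spaces. Since the map is defined on all complexes from the start, there is no isomorphism to extend from a subcategory, and the existence of a Serre functor is part of the conclusion.

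The proof uses no t-structure, no projective or tilting objects, and no representation theory. It also needs no convolution, braid relations, equivariant derived categories or DG categories. Section 3 is known material, proved here to keep the argument self-contained. Section 5 shows that the Struktursatz, an input in [BBM], follows from the theorem.

## 2. Preliminaries

We use the following standard properties of the six operations:

* the adjunctions, base change, and the projection and Künneth formulas;
* $f^!=f^*[2n]$ if $f$ is smooth of relative dimension $n$;
* $f_!E=E[-2n]$ and $f_*f^*=\mathrm{id}$ if $f$ is a locally trivial fibration with fibre $\mathbb A^n$;
* Verdier duality $\mathbb D$ exchanges $!$ and $*$, commutes with $\boxtimes$, and gives $R\Gamma_c(Y,F\otimes\mathbb DF')=\operatorname{RHom}(F,F')^*$.

For D-modules, $f^*$ and $\otimes$ denote the Verdier conjugates of $f^!$ and $\otimes^!$, and a stalk is a $*$-restriction to a point.

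Let $\Delta_w$ and $\nabla_w=\mathbb D\Delta_w$ be the $!$- and $*$-extensions of $E[\ell(w)]$ from $X_w$ to $X$. Since the cells are affine spaces, $\mathcal D$ is the triangulated subcategory generated by the $\Delta_w$. Adjunction gives $\operatorname{End}\Delta_w=\operatorname{End}\nabla_w=E$ and
$$\operatorname{RHom}(\Delta_v,\nabla_w)=\begin{cases}E&v=w,\\0&v\neq w.\end{cases}\tag{1}$$

If a group $H$ acts on $Y$ by $a:H\times Y\to Y$, call a complex $F$ *invariant* if $a^*F\cong E\boxtimes F$. By base change, inverse and direct images along equivariant maps preserve this property. A $B$-invariant complex on $X$ lies in $\mathcal D$, because each orbit map $B\to X_w$ has a section. This applies to $\nabla_w$, $R_!\Delta_w$ and $R_*\Delta_w$. Hence $\mathbb D$, $R_!$ and $R_*$ preserve $\mathcal D$, and the $\nabla_w$ also generate $\mathcal D$.

The maps $p$ and $q$ are locally trivial fibrations with fibre $B/T\cong\mathbb A^d$. The flip of $X\times X$ preserves $U$ and exchanges them. So $R_*\cong p_*q^![-d]$ is right adjoint to $R_!$, and $\mathbb DR_!\cong R_*\mathbb D$.

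## 3. The Radon transform is invertible

Lemma 1 is the usual contraction lemma [Sp]. Lemma 2 goes back to [BB]. For the approach to it through a contracting action, see [Y, §4].

**Lemma 1.** *Let $\mathbb G_m$ act linearly with positive weights on a vector space $V$, and let $F\in D(V)$ be invariant. Then $R\Gamma(V,F)$ is isomorphic to the stalk $F_0$.*

*Proof.* By the triangle for $\{0\}$ and its complement, it suffices to show that $F_0=0$ implies $H^\bullet(V,F)=0$.

The action extends to $a:\mathbb A^1\times V\to V$ with $a(0,v)=0$. If $F_0=0$, then $a^*F\cong J\boxtimes F$, where $J$ is the extension by zero of $E$ from $\mathbb G_m$ to $\mathbb A^1$. Since $H^\bullet(\mathbb A^1,J)=0$, the Künneth formula gives $H^\bullet(\mathbb A^1\times V,a^*F)=0$. Pullback by $a$ is injective on cohomology, because $a$ has the section $v\mapsto(1,v)$. ∎

**Lemma 2.** *We have $R_!\nabla_w\cong\Delta_{ww_0}$ and $R_*\Delta_w\cong\nabla_{ww_0}$. The functors $R_!$ and $R_*$ are inverse autoequivalences of $\mathcal D$.*

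*Proof.* The map $p$ identifies $q^{-1}(x_v)$ with the open set $V=vX_{w_0}\subset X$. This is an affine space with origin $x_{vw_0}$, on which a cocharacter of $T$ acts linearly with positive weights. Base change, duality and Lemma 1 give
$$(R_!\nabla_w)_{x_v}=R\Gamma_c(V,\nabla_w)[d]=R\Gamma(V,\Delta_w)^*[d]=\big((\Delta_w)_{x_{vw_0}}\big)^*[d].$$
This is $E[d-\ell(w)]=E[\ell(ww_0)]$ if $v=ww_0$, and zero otherwise. Since $R_!\nabla_w\in\mathcal D$, the first formula follows. The second is its Verdier dual.

The unit $\nabla_w\to R_*R_!\nabla_w\cong\nabla_w$ is adjoint to the identity of a nonzero object. It is therefore nonzero, and it is invertible because $\operatorname{End}\nabla_w=E$. Likewise the counit is invertible on each $\Delta_w$. Both families generate $\mathcal D$, so the unit and counit are isomorphisms. ∎

## 4. Proof of the theorem

### The class $c$

Since $p_!E=E[-2d]$ and $X$ is proper and connected,
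$$H^{2d}_c(U,E)=H^0(X,E)=E.$$
Let $c$ be a generator. For $w\in W$, consider the closed subvariety
$$Z_w=U\cap\big(\overline{X_w}\times\overline{X_{ww_0}}\big)\subset U.$$

**Lemma 3.** *The variety $Z_w$ lies in $X_w\times X_{ww_0}$, and $c|_{Z_w}\in H^{2d}_c(Z_w,E)$ is nonzero.*

*Proof.* Define $p_w:U\to X$ by $gT\mapsto gw^{-1}B$. This is $p$ composed with an automorphism of $G/T$, so it is also a locally trivial fibration with fibre $\mathbb A^d$.

Its fibre over $x_e$ is $BwT/T$, the $B$-orbit of the point $wT=(x_w,x_{ww_0})$. This fibre lies in $X_w\times X_{ww_0}$, so it is a closed $d$-dimensional subvariety of $Z_w$. But $Z_w$ is open in $\overline{X_w}\times\overline{X_{ww_0}}$, hence irreducible of dimension $\ell(w)+\ell(ww_0)=d$. Therefore $Z_w=p_w^{-1}(x_e)$.

By base change for $(p_w)_!E=E[-2d]$, the restriction $H^{2d}_c(U,E)\to H^{2d}_c(Z_w,E)$ is identified with $H^0(X,E)\to H^0(\{x_e\},E)$. This is an isomorphism. ∎

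### The duality map

For $F,F'\in\mathcal D$ put
$$K(F,F')=(F\boxtimes\mathbb DF')|_U\,[-d]=p^*F\otimes q^*\mathbb DF'\,[-d].$$
The projection formula, duality and adjunction give
$$R\Gamma_c\big(U,K(F,F')\big)[2d]=R\Gamma_c(X,R_!F\otimes\mathbb DF')=\operatorname{RHom}(F,R_*F')^*.\tag{2}$$
The flip identifies $\mathbb DK(F,F')=(\mathbb DF\boxtimes F')|_U[d]$ with $K(F',F)[2d]$. So exchanging $F$ and $F'$ in (2) and dualizing gives
$$R\Gamma\big(U,K(F,F')\big)=\operatorname{RHom}(F',R_*F).\tag{3}$$

For any $K\in D(U)$, cup product with $c$ is a map $R\Gamma(U,K)\to R\Gamma_c(U,K)[2d]$. It sends a class $f:E\to K$ to the image of $c$ under $H^{2d}_c(U,f)$. Through (2) and (3) it becomes a morphism
$$\gamma:\operatorname{RHom}(F',R_*F)\longrightarrow\operatorname{RHom}(F,R_*F')^*$$
of bifunctors triangulated in each variable.

**Proposition.** *The map $\gamma$ is an isomorphism for all $F,F'\in\mathcal D$.*

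*Proof.* By the five lemma in each variable, we may take $F=\Delta_w$ and $F'=\Delta_v$. By Lemma 2, $\gamma$ is then a map
$$\operatorname{RHom}(\Delta_v,\nabla_{ww_0})\longrightarrow\operatorname{RHom}(\Delta_w,\nabla_{vw_0})^*.$$
By (1), both sides vanish unless $v=ww_0$. If $v=ww_0$, both are $E$ in degree $0$, and it suffices to show that $\gamma\neq0$.

In that case $K=K(F,F')=(\Delta_w\boxtimes\nabla_{ww_0})|_U[-d]$ is supported on $Z_w$. By Lemma 3, $Z_w\subset X_w\times X_{ww_0}$, so the restriction of $K$ to $Z_w$ is $E[\ell(w)+\ell(ww_0)-d]=E$. Thus $K=i_*E$ for the closed embedding $i:Z_w\hookrightarrow U$. The map $\gamma$ sends $1\in H^0(Z_w,E)$ to $c|_{Z_w}$, which is nonzero by Lemma 3. ∎

### Conclusion

Apply the Proposition with $R_*F$ in place of $F$, and use that $R_*$ is an equivalence:
$$\operatorname{RHom}(F',R_*^2F)\;\xrightarrow[\ \sim\ ]{\gamma}\;\operatorname{RHom}(R_*F,R_*F')^*\;\cong\;\operatorname{RHom}(F,F')^*.$$
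Taking $H^0$ shows that the autoequivalence $R_*^2$ is a Serre functor.

This isomorphism is built from the canonical isomorphisms of the six operations and from cup product with a fixed class of even degree. So it is compatible with shifts in each variable. That compatibility characterizes the triangulated structure of the Serre functor $S$. Hence the isomorphism $R_*^2\cong S$ given by Yoneda's lemma is an isomorphism of triangulated functors. This proves the Theorem. ∎

*Remark.* Over $\mathbb C$, choose a maximal compact subgroup $G_c$ such that $T_c=G_c\cap T$ is a maximal torus of $G_c$. One can take $c$ to be Poincaré dual to the compact submanifold $G_c/T_c\subset G/T$. This submanifold is a section of every $p_w$, so it meets each $Z_w$ transversally in one point.

## 5. The Struktursatz as a consequence

This section is not needed for the Theorem.

Let $\mathcal O\subset\mathcal D$ be the category of perverse sheaves, with simple objects $L_w$. Let $\pi$ be the quotient functor by the Serre subcategory generated by the $L_w$ with $w\neq e$. We use three more standard facts:

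* $D^b(\mathcal O)\cong\mathcal D$ ([BGS, Corollary 3.3.2]; see also [BBM, 1.5]).
* If $f$ is affine, then $f_*$ is right exact for the perverse t-structure [BBD, 4.1.1].
* If $\operatorname{Hom}(L,P)=\operatorname{Ext}^1(L,P)=0$ for all $L$ in a Serre subcategory, then the quotient functor is bijective on morphisms into $P$ [Ga, III.2].

**Corollary** ([So]; [BBM, 2.4]). *The functor $\pi$ is fully faithful on projectives and on injectives.*

*Proof.* For a simple reflection $s$, let $Q_s\supset B$ be the corresponding minimal parabolic and $\rho_s:X\to G/Q_s$ the projection. Let $H\supset T$ be the Levi subgroup of $Q_s$, and put $t=w_0sw_0$ and $B^-=w_0Bw_0^{-1}$. Consider
$$G/Q_s\xleftarrow{\ p'\ }G/H\xrightarrow{\ q'\ }G/Q_t,\qquad p'(gH)=gQ_s,\quad q'(gH)=gw_0Q_t.$$
Both maps are locally trivial fibrations with fibre $\mathbb A^{d-1}$, so $R'=q'_*p'^*[d-1]$ is right t-exact.

The fibre product of $q'$ and $\rho_t$ is $G/(H\cap B^-)$, and $U$ is an $\mathbb A^1$-bundle over it. Smooth base change therefore gives
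$$R_*\,\rho_s^*\cong\rho_t^*\,R'[1].\tag{4}$$

If $w\neq e$, choose $s$ with $ws<w$. Then $L_w=\rho_s^*M[1]$ for a perverse sheaf $M$. The functor $\rho_s^*[1]$ is t-exact, so applying (4) for $s$ and then for $t$ shows that $R_*^2L_w$ lies in perverse degrees $\le-2$. For $P$ projective and $i=0,1$, the Theorem gives
$$\operatorname{Ext}^i(L_w,P)^*\cong\operatorname{Hom}(P[i],R_*^2L_w)=\operatorname{Hom}\big(P,{}^pH^{-i}(R_*^2L_w)\big)=0.$$
This proves the claim for projectives. Verdier duality gives it for injectives. ∎
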